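# The $J=2F$ Cooper pairing of magnetic dipolar fermions with arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic atoms such as Cr, Er and Dy carry large hyperfine spins $F$, but the pairing symmetry of their unpolarized Fermi gases has been established only for the model case $F=\frac12$. We determine the leading weak-coupling instability for every half-integer $F$, keeping all partial waves and pair spins. It is a single odd-parity multiplet with total angular momentum $J=2F$, as Li and Wu anticipated. Its coupling constant and gap function are obtained in closed form, with explicit error bounds. The ordered state is different from that of spin $\frac12$. For $F\ge\frac72$, the polar and axial states are unstable at every temperature below $T_c$, and rotation symmetry is broken to a finite group. Their condensation energy grows at most as $\sqrt F$, whereas that of the equilibrium state grows as $F$.

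---

Degenerate Fermi gases of $^{161}$Dy, $^{167}$Er and $^{53}$Cr have been realized, with $F=\frac{21}2$, $\frac{19}2$ and $\frac92$, respectively [1–3]. When the dipoles are aligned by a field, their pairing is well understood. Baranov *et al.* solved the single-component problem in all partial waves and found the gap function $\sin(\frac\pi2\cos\theta)$ [4]. In two-component gases this channel competes with singlet pairing [5]. Large-spin pairing has also been studied for contact interactions [6] and for spin-$\frac32$ fermions in prescribed channels [7,8].

Without a field, the moments are noncommuting operators, and only the total angular momentum of a pair is conserved. For $F=\frac12$, Li and Wu found pairing with $L=S=J=1$ and showed that a helical polar state is favored over an axial one [9]. They also announced, as a preliminary result without derivation, that larger spins pair with $L=1$ and $S=J=2F$. Their later review keeps $F=\frac12$ as the prototype [10]. The difficulty at large $F$ is that both $L$ and $S$ are mixed, while competing channels differ only by a relative amount of order $1/F$.

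Here we prove the $J=2F$ rule for all $F$. The part of the kernel that conserves $S$ turns out to be exactly solvable in the relevant sector, and operator inequalities control the remainder. We then show that the polar state does not survive at large spin. Throughout, we work in weak-coupling BCS theory at fixed $F$, with equal spin populations and zero field.

The dipolar interaction between two atoms is

$$
V(\vec r)=-\frac{\mu^2}{r^3}W(\hat r),\qquad W(\hat r)=3(\vec F_1\cdot\hat r)(\vec F_2\cdot\hat r)-\vec F_1\cdot\vec F_2, \tag{1}
$$

with $\mu=g_F\mu_B$. We also allow $s$-wave scattering lengths $a_S$ in the channels of even pair spin. We write

$$
N=2F+1,\quad n=4F+1,\quad X=F(F+1),\quad a_d=m\mu^2/\hbar^2,
$$

and denote the Fermi surface average by $\langle\cdots\rangle$. The gap function $\Delta(\hat k)$ is a two-spin state, or equivalently an $N\times N$ matrix. Fermi statistics requires $L+S$ to be even.

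Let $P_L$ project onto the partial wave $L$, and let $\mathcal J(x)=\sum_L i^Lj_L(x)P_L$. Expanding plane waves gives the dimensionless pairing kernel

$$
A[W]=\int_0^\infty\frac{dx}{x}\,\mathcal J^\dagger W\mathcal J=\sum_{LL'}i^{L'-L}I_{LL'}P_LWP_{L'}, \tag{2}
$$

$$
I_{LL}=\frac1{2L(L+1)},\qquad I_{L,L+2}=I_{L+2,L}=\frac1{6(L+1)(L+2)} .
$$

The dipolar $L=L'=0$ term vanishes, and the contact interaction puts $-a_S/a_d$ in its place. The largest eigenvalue $E$ of the full kernel determines

$$
T_c\sim E_f\,e^{-1/w},\qquad w=\frac2\pi k_fa_d\,E. \tag{3}
$$

**Result 1.** *Suppose that all $a_S\ge-Xa_d/12$, which includes every repulsive contact interaction. For every half-integer $F$, the eigenvalue $E$ belongs to a single odd-parity multiplet with $J=2F$. All other eigenvalues are at most $E-F/30$, and*

$$
E_0\le E<E_0+\frac1{250},\qquad E_0=\frac{F}{8(4F-1)}\Big[\cot^2\frac{\pi}{8F+2}-1\Big]. \tag{4}
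$$

*The normalized gap functions are labeled by unit vectors $\chi$ of pair spin $S=2F$:*

$$
\Delta_\chi=\sqrt{1-\epsilon^2}\,\Delta^0_\chi+\epsilon\,\Delta^1_\chi,\qquad \Delta^0_\chi(\hat k)=\sqrt2\,\sin\Big(\frac{\pi\,\hat k\cdot\vec S}{4F+1}\Big)\chi. \tag{5}
$$

*Here $\Delta^1$ is a normalized $J=2F$ multiplet orthogonal to $\Delta^0$, and $0\le\epsilon\le3/(8N)$.*

For $F=\frac12$, $E=E_0=\frac18$. (The coupling quoted in Ref. [9] is twice our $w$ because it uses the density of states of both spins.) For Cr, Er and Dy, $E_0=4.786$, $19.731$ and $23.936$. As $F\to\infty$, $E_0\to2F^2/\pi^2$, and Eq. (3) reproduces the coupling constant of Ref. [4].

To derive this result, let $\vec S=\vec F_1+\vec F_2$ and $\vec D=\vec F_1-\vec F_2$, so that $\vec S^2+\vec D^2=4X$. Then $W=W_S-W_D$, where for $\vec V=\vec S$ or $\vec D$,

$$
W_V=\tfrac14\big[3(\vec V\cdot\hat k)^2-\vec V^2\big],\qquad -\tfrac14\vec V^2\le W_V\le\tfrac12\vec V^2 . \tag{6}
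$$

In particular, $\|W\|\le2X$. The integral in Eq. (2) preserves operator inequalities. Thus, if $W'(\hat k)\le G$ for a constant spin operator $G\ge0$,

$$
A[W']\le \frac{G}{2L_0(L_0+1)}\quad\text{on the partial waves } L\ge L_0\ge1. \tag{7}
$$

We first diagonalize $A[W_S]$ in the sector $J=S$. Its states are $f(\hat k\cdot\vec S)\chi$, where $f$ is a function of the helicity $h=-S,\dots,S$. With $n_S=2S+1$, the operator $\vec L^2$ acts as

$$
\vec L^2f(h)=\sum_\pm\Big[\frac{n_S^2}4-\Big(h\pm\frac12\Big)^2\Big]\big[f(h)-f(h\pm1)\big]. \tag{8}
$$

Its orthonormal eigenfunctions are the discrete Chebyshev polynomials $t_L$ [11], which obey

$$
h\,t_L=(L+1)\beta_{L+1}t_{L+1}+L\beta_Lt_{L-1},\qquad \beta_L^2=\frac{n_S^2-L^2}{4(4L^2-1)} .
$$

Define the antisymmetric operator $Zf(h)=\frac12\sum_{h'}\mathrm{sgn}(h-h')f(h')$. Equation (8) gives $[\vec L^2,Z]=2h$, and hence $Zt_L=\beta_{L+1}t_{L+1}-\beta_Lt_{L-1}$.

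In this sector $4W_S$ is multiplication by $3h^2-S(S+1)$. The matrix elements of $4A[W_S]$ are therefore $-\frac12\beta_{L+1}\beta_{L+2}$ between $L$ and $L+2$, and on the diagonal

$$
\frac{3L^2\beta_L^2+3(L+1)^2\beta_{L+1}^2-S(S+1)}{2L(L+1)}=\frac{\beta_L^2+\beta_{L+1}^2}2-\frac18 .
$$

Thus $4A[W_S]=\frac12Z^TZ-\frac18$ for odd $L$. A geometric sum shows that $Ze^{i\theta h}=-\frac i2\cot\frac\theta2\,e^{i\theta h}$ whenever $e^{i\theta n_S}=-1$. The odd eigenfunctions and eigenvalues of $A[W_S]$ are

$$
f_q=\sin\frac{(2q+1)\pi h}{n_S},\qquad e_q(S)=\frac1{32}\Big[\cot^2\frac{(2q+1)\pi}{2n_S}-1\Big], \tag{9}
$$

with $q=0,\dots,S-1$.

By the Wigner–Eckart theorem, the projection of $W$ onto $S=2F$ is $\frac{4F}{4F-1}W_S$. Hence $\Delta^0$ is the leading eigenfunction of this block, with eigenvalue $E_0$. Comparison with the trial function $t_1$ gives

$$
E\ge E_0\ge F(4F+3)/20 . \tag{10}
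$$

We next bound all the other odd-parity channels. In the Cartesian $p$-wave basis, the commutator $[V_a,V_b]=i\varepsilon_{abc}S_c$ gives

$$
P_1A[W_V]P_1=\tfrac1{40}\big[3V_aV_b+\tfrac32(\vec L\cdot\vec S)_{ab}-\vec V^2\delta_{ab}\big]. \tag{11}
$$

The matrix $V_aV_b$ is nonnegative. For $\vec V=\vec S$ it vanishes unless $J=S$.

For a state $\psi$, put $a=\||\vec V|P_1\psi\|$ and $b=\||\vec V|(1-P_1)\psi\|$. A constant operator does not connect $L=1$ with $L=3$, so we may subtract $\vec V^2/8$ from $W_V$ in that block. By Eq. (6), the $p$–$f$ cross terms are then at most $2\cdot\frac1{36}\cdot\frac38\,ab=ab/48$ in modulus.

For $-W_D$ we use $ab/48\le a^2/192+b^2/48$, and Eq. (7) bounds the $L\ge3$ block by $b^2/96$. Since $\frac1{40}+\frac1{192}<\frac1{32}$,

$$
A[W]\le B\equiv A[W_S]+\frac{\vec D^2}{32}-\frac3{80}P_1\,\vec L\cdot\vec S . \tag{12}
$$

The operator $B$ conserves both $S$ and $J$.

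If $J\ne S$, the first and last terms of $B$ combine to $-\vec S^2/40$ in the $p$-wave block. For $W_S$ we use $ab/48\le(a^2+b^2)/96$, and Eq. (7) bounds the $L\ge3$ block by $b^2/48$. Hence $B\le(\vec S^2+\vec D^2)/32=X/8$.

If $J=S$, then $\vec L\cdot\vec S=-1$ in the $p$-wave block, and the eigenvalues of $B$ are bounded by

$$
b_q(S)=\frac X8+e_q(S)-\frac{S(S+1)}{32}+\frac3{80}.
$$

For $q\ge1$ we have $S\ge3$, and $\cot^2x\le x^{-2}$ gives $b_q\le X/8$. For $q=0$ we use

$$
-\tfrac23\le\cot^2x-x^{-2}\le-0.64\qquad(0<x\le\pi/6). \tag{13}
$$

The resulting bound on $b_0(S)$ increases with $S$, because $4/\pi^2>1/4$. Also $32E_0\ge4(n^2+n)/\pi^2-\frac53$. For $S\le2F-2$, which requires $n\ge7$, we obtain

$$
32\,[E_0-b_0(S)]\ge\frac4{\pi^2}(9n-16)-\frac{10n-19}4-1.48>\frac{32F}{30}.
$$

Equation (10) also gives $X/8\le E_0-F/30$. So $B$ has only one multiplet above $E_0-F/30$. By the min–max principle, $A[W]$ has at most one in odd parity, and Eq. (10) shows that it exists and has $J=2F$.

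In even parity, $W$ vanishes for $F=\frac12$, and the contact eigenvalue is at most $\frac1{16}$. For $F\ge\frac32$ we need two further bounds. First, $\vec L\cdot\vec S$ is an integer, so

$$
P_2W_SP_2=\tfrac1{42}\big[6\vec S^2-3(\vec L\cdot\vec S)^2-\tfrac32\vec L\cdot\vec S\big]\le\tfrac17\vec S^2 .
$$

With Eq. (6), this gives $P_2WP_2\le X$. Second, with $y=\vec F_1\cdot\vec F_2\in[-X,F^2]$,

$$
\langle W^2\rangle=\tfrac15(3X^2+y^2+3y)\le\tfrac45X^2,
$$

so $\|P_2WP_0\|\le2X/\sqrt5$. In terms of the norms of the $L=0$, $L=2$ and $L\ge4$ components, the quadratic form of the kernel is bounded by

$$
X\begin{pmatrix}\frac1{12}&\frac1{6\sqrt5}&0\\[2pt] \frac1{6\sqrt5}&\frac1{12}&\frac1{36}\\[2pt] 0&\frac1{36}&\frac1{20}\end{pmatrix}<\frac X6\le E_0-\frac F{30}.
$$

The first inequality is the Schur complement condition $\frac1{12}-\frac1{15}-\frac5{756}>0$. This establishes the pairing channel.

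It remains to bound the errors in Eqs. (4) and (5). From now on $J=2F\ge3$, since there is no error for $J=1$. The residual $r=(A[W]-E_0)\Delta^0$ lies in $S=J-2$, where $L\ge3$. The standard matrix elements

$$
|\langle S-1,h|D_z|S,h\rangle|^2=\frac{(S^2-h^2)(N^2-S^2)}{4S^2-1} \tag{14}
$$

show that $W$ connects $S=J$ to $S=J-2$ at helicity $h$ with an amplitude $\tau_h$, where

$$
\tau_h^2=\frac{9J(J^2-h^2)[(J-1)^2-h^2]}{4(2J-1)^2(2J-3)}\le\frac{9J^2}{25},\qquad \frac{\sum_hh^2\tau_h^2}{\sum_hh^2}=\frac{9J(J-1)(J-2)}{70(2J-1)} .
$$

The $p$-wave weight of $\Delta^0$ is $6\cos^2x/[n^2(n^2-1)\sin^4x]$ with $x=\pi/2n$. By Eq. (13) it is at least $96/\pi^4$, so the $L\ge3$ part of $\Delta^0$ has norm below $0.1203$. The row sums of $I_{LL'}$ restricted to $L,L'\ge3$ are at most $\frac1{20}$. Therefore

$$
\|r\|\le\frac1{36}\sqrt{\frac{9J(J-1)(J-2)}{70(2J-1)}}+\frac{0.1203}{20}\cdot\frac{3J}5\le0.0107\,J . \tag{15}
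$$

At fixed $J=2F$ and $J_z$ there is only one $p$-wave state. By Eq. (7) and interlacing, the second odd eigenvalue in this sector is at most $X/12$. Its distance from $E_0$ is at least $d=E_0-X/12\ge J(7J+8)/240$. The Temple–Kato and Davis–Kahan inequalities [12] state that $E-E_0\le\|r\|^2/d$ and $\epsilon\le\|r\|/d$. These give $E-E_0<1/250$ and $\epsilon\le3/(8N)$, which completes the proof of Result 1.

We now turn to the competition among the $4F+1$ components of this multiplet. At leading order in weak coupling, the gap remains in the multiplet below $T_c$. It minimizes the BCS free energy

$$
\mathcal F[\Delta]=\frac\nu2\big\langle\mathrm{Tr}\,\mathcal G(\Delta\Delta^\dagger)\big\rangle,\qquad \mathcal G(x)=\int_0^xu(x')\,dx', \tag{16}
$$

$$
u(x)=\ln\frac T{T_c}+2\pi T\sum_{l\ge0}\Big[\frac1{\omega_l}-\frac1{\sqrt{\omega_l^2+x}}\Big].
$$

Here $\nu$ is the density of states per component and $\omega_l=(2l+1)\pi T$. At $T=0$, $u=\frac12\ln(x/\Delta_{\rm BCS}^2)$.

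We call $\chi$ *uniaxial* if it is an eigenstate of some component of $\vec J$. This includes the polar and axial states. We measure condensation energies by

$$
\mathcal N(\chi)=\frac{\min_t\mathcal F[\sqrt t\,\Delta_\chi]}{\frac\nu2\min_x\mathcal G(x)},
$$

which equals $N$ if all components have an isotropic gap.

**Result 2.** *Let $F\ge\frac72$ and $0\le T<T_c$.*

*(a) No uniaxial state is a local minimum of Eq. (16) in the $J=2F$ multiplet.*

*(b) Every uniaxial state has $\mathcal N\le2.1(\sqrt F+\frac32)$, whereas the global minimum has $N/5\le\mathcal N\le N$.*

The proof uses convexity, as do earlier comparisons of pairing states [9,13]. Term by term, $u$ is increasing and concave, and $(xu)'$ is concave. Moreover, $2xu'=1-Y$, where

$$
Y(x)=\int\frac{d\xi}{4T}\,\mathrm{sech}^2\frac{\sqrt{\xi^2+x}}{2T}
$$

is the Yosida function [14]. Since $Y$ decreases with $x$, $u$ is convex in $\ln x$. In particular, $(xu)'\le u(ex)$.

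For $\rho=\Delta_\chi\Delta_\chi^\dagger$, normalized by $\langle\mathrm{Tr}\rho\rangle=1$, define

$$
Q=\langle\mathrm{Tr}\rho^2\rangle,\qquad \mathcal S=-\langle\mathrm{Tr}\,\rho\ln\rho\rangle\le\ln N .
$$

To prove (a), rotate the state to $\Delta_M$, with $J_z=M\ge0$. Suppose that $\sqrt t\,\Delta_M$ is a local minimum. Stationarity in $t$ and convexity in $\ln x$ give

$$
0=\langle\mathrm{Tr}\,\rho\,u(t\rho)\rangle\ge u(te^{-\mathcal S})\ge u(t/N). \tag{17}
$$

Consider $\Delta(z)=\sqrt t\,\Delta_M+z\eta$, where $\eta=\Delta_{-J}$ and $z$ is complex. Let $x_i$ be the squared singular values of $\Delta(z)$, and let $\eta_{ij}$ be the elements of $\eta$ in the corresponding bases. For $T>0$, second-order perturbation theory gives

$$
\partial_z\partial_{\bar z}\mathrm{Tr}\,\mathcal G=\sum_{ij}|\eta_{ij}|^2\,\frac{x_iu(x_i)-x_ju(x_j)}{x_i-x_j}\le\sum_{ij}|\eta_{ij}|^2\,u\Big(e\,\frac{x_i+x_j}2\Big).
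$$

The inequality holds because the quotient is an average of the concave function $(xu)'$ between $x_j$ and $x_i$.

Both $\Delta(z)$ and $\eta$ are symmetric matrices. Jensen's inequality therefore bounds the Fermi surface average by $u(eC(z))$, where $C(z)=\langle\|\Delta(z)^\dagger\eta\|^2\rangle$ in the Hilbert–Schmidt norm. Averaging over the circle $|z|=R$ gives

$$
\overline{\mathcal F}(R)-\mathcal F(0)\le\frac\nu2R^2\max_{|z|\le R}u\big(eC(z)\big). \tag{18}
$$

This extends to $T=0$ by continuity. By Eq. (17), the right side is negative for all small $R$, provided that

$$
eNC_M<1,\qquad C_M=\big\langle\|\Delta_M^\dagger\Delta_{-J}\|^2\big\rangle . \tag{19}
$$

We first estimate the corresponding quantity $C^0_M$ for $\Delta^0$. In matrix form,

$$
\Delta^0_\chi=\frac{U\chi U^T-U^\dagger\chi U^*}{\sqrt2\,i},\qquad U=e^{i\pi\hat k\cdot\vec F/n}.
$$

Here $\chi_{-J}=vv^T$, where $v$ is the state $F_z=-F$. Expanding the product into four terms gives

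$$
\sqrt{C_M^0}\le\|\chi_M^\dagger v\|+\big\langle\|\chi_M^\dagger U^2v\|^2\big\rangle^{1/2}.
$$

In the basis $a=F_z+F$, the matrix $\chi_M\chi_M^\dagger$ is diagonal, with hypergeometric entries $\binom Ja\binom J{J+M-a}/\binom{2J}{J+M}$. The coherent state $U^2v$ has binomial weights $\binom Jas^a(1-s)^{J-a}$, where $s=\sin^2(\pi/n)\sin^2\theta_k$. These weights decrease with $a$, since $(J+1)s<1$. The hypergeometric distribution increases stochastically with $M$, so $M=0$ is the worst case.

At each $\hat k$ we have $\|\Delta^0_\chi\|\le\sqrt2$. We also have $\|\Delta^1_M\|\le\sqrt n$, because $\sum_M\|\Delta^1_M(\hat k)\|^2=n$ by rotational invariance. Including the correction in Eq. (5), we obtain

$$
\sqrt{C_M}\le\binom{2J}J^{-1/2}\Big\{1+\Big[\sum_a\binom Ja^3\langle s^a\rangle\Big]^{1/2}\Big\}+2\sqrt2\,\epsilon+\sqrt n\,\epsilon^2 . \tag{20}
$$

For $J\ge9$, use $\binom Ja\le J^a/a!$, $J^3s\le\pi^2J/4$ and $9^a/a!^2\le81/4$. The sum is then at most $\frac{81}4e^{\pi^2J/36}$. With $\epsilon\le3/(8N)$, each term of the resulting bound on $\sqrt{eNC_M}$ decreases with $J$, and their total at $J=9$ is below $0.98$.

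For $J=7$, Eq. (15) gives $\|r\|<0.0653$, and $d>1.70$, so $\epsilon<0.0385$. The sum in Eq. (20) is $1+9.885+9.229+1.583+\cdots<21.8$. Hence $\sqrt{C_M}<0.212<(8e)^{-1/2}$. Condition (19) thus holds for every $F\ge\frac72$, which proves (a).

To prove (b), note that $g(x)=\mathcal G(x)/x=\int_0^1u(xy)\,dy$ is also concave in $x$ and convex in $\ln x$. Hence $g(te^{-\mathcal S})\le\langle\mathrm{Tr}\,\rho\,g(t\rho)\rangle\le g(tQ)$. Multiplying by $t$ and minimizing gives, at every temperature,

$$
1/Q\le\mathcal N\le e^{\mathcal S}\le N. \tag{21}
$$

The condensation energy is thus controlled by the spin entanglement of the pair. Among permutation-symmetric states, generic ones are known to be more entangled than $S_z$ eigenstates [15], and we adapt that comparison here.

For a uniaxial state, concavity bounds $\mathcal S$ by the entropy of the distribution of $F_{1z}$. A distribution on a unit lattice with variance $\sigma^2$ has entropy at most $\frac12\ln[2\pi e(\sigma^2+\frac1{12})]$ [16]. We have $2F_{1z}=M+D_z-L_z$, and $D_z$ changes the spin exchange symmetry. Therefore

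$$
4\sigma^2\le\|D_z\Delta_M\|^2+\|L_z\Delta_M\|^2,
$$

where the norms now include the Fermi surface average.

Equation (14) gives $\|D_z\Delta_M\|\le J/\sqrt{2J-1}+J\epsilon$. Equation (8) shows that the mean of $\vec L^2$ in $\Delta^0$ is at most $\pi^2/4$. Since $L\le2J$, it follows that $\|L_z\Delta_M\|\le\frac\pi2+2J\epsilon$. For $F\ge\frac72$ these bounds give $4\sigma^2+\frac13\le(\sqrt F+\frac32)^2$. As $\sqrt{\pi e/2}<2.1$, the first claim in (b) follows.

For the second claim, average $Q$ uniformly over unit vectors $\chi$. The two contractions are equal because $\Delta$ is symmetric, so

$$
\overline Q=\frac{2n}{n+1}\mathrm{Tr}\,\varpi^2,\qquad \varpi(\hat k)=\frac1n\sum_M\Delta_M\Delta_M^\dagger,\qquad \mathrm{Tr}\,\varpi=1 .
$$

For $\Delta^0$ we have $\varpi\le2/N$, because the partial trace of the projector onto $S=2F$ is $n/N$ times the identity. The triangle inequality then gives $\varpi\le(\sqrt{2/N}+\epsilon)^2$ for the exact multiplet. Thus $\overline Q\le5/N$, and by Eq. (21) some state has $\mathcal N\ge N/5$. This completes the proof of Result 2.

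These results fix the pattern of symmetry breaking. A state invariant under a one-parameter subgroup of $SO_J(3)\times U_c(1)$ is necessarily uniaxial. For $F\ge\frac72$, the Goldstone manifold is therefore

$$
[SO_J(3)\times U_c(1)]/\Gamma
$$

with $\Gamma$ finite. All four generators are broken, compared with three in the spin-$\frac12$ polar state. Physically, a uniaxial condensate concentrates its pairing in about $\sqrt F$ of the spin components. The unused components make it unstable to a second condensate with a distant value of $J_z$.

In summary, the magnetic dipolar interaction selects a single $J=2F$ pairing multiplet for every half-integer spin. Its gap function is a sine of the pair helicity, up to a correction of order $1/F$. For the spins of Cr, Er and Dy, the weak-coupling superfluid has no continuous rotation axis at any temperature below $T_c$.

Several questions remain. We have not identified the group $\Gamma$ or the nodal structure, and Result 2 does not cover $F=\frac32$ and $\frac52$. The prefactor of $T_c$ requires second-order corrections, which are enhanced by the number of components.

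Finally, Eq. (4) allows a direct estimate for $^{161}$Dy. At the density $4\times10^{13}\,\mathrm{cm}^{-3}$ considered in Ref. [9], shared among 22 components, $k_fa_dF^2\approx0.098$ and $w\approx0.014$. The leading-order $T_c$ is then far below the estimate $0.06\,T_f$ obtained there from the spin-$\frac12$ formula. Observing this phase would require a much larger $k_fa_d$, where corrections beyond weak coupling must also be examined.
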